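\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{\sc Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Bounded trees and locally almost square renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46B03; Secondary 46B20, 46B22}
\keywords{Locally almost square, $\delta$-tree, approximate Krein--Milman property, complete continuity property.}

\begin{document}
\begin{abstract}
We construct a Banach space with separable dual that contains a bounded $\delta$-tree, although each of its nonempty bounded convex subsets has $\varepsilon$-strong extreme points for every $\varepsilon>0$. Hence the approximate Krein--Milman property of Kunen and Rosenthal is strictly weaker than the absence of bounded $\delta$-trees, and such trees do not suffice for a locally almost square renorming. We also show that bounded Rademacher trees do suffice, and that direct sums do not preserve the approximate Krein--Milman property.
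\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real Banach space and let $\delta,\varepsilon>0$. A \emph{$\delta$-tree} in $X$ is a family $(x_s)$, indexed by the finite binary strings, such that
\[x_s=\tfrac12(x_{s0}+x_{s1})\quad\text{and}\quad\|x_{s0}-x_s\|\ge\delta\quad\text{for all }s.\]
A point $x$ of a convex set $K\subseteq X$ is an \emph{$\varepsilon$-strong extreme point} if there is $\rho>0$ such that $\|y\|<\varepsilon$ whenever $w\pm y\in K$ and $\|x-w\|<\rho$. Following Kunen and Rosenthal \cite{KR}, $X$ has the \emph{approximate Krein--Milman property} (AKMP) if every nonempty closed bounded convex subset of $X$ has an $\varepsilon$-strong extreme point for every $\varepsilon>0$.

We use these notions to study the isomorphic content of three properties from \cite{ALL}. The space $X$ is called
\begin{enumerate}
\item \emph{locally almost square} (LASQ) if each $x\in S_X$ admits vectors $y_i\in S_X$ with $\|x\pm y_i\|\to1$;
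\item \emph{weakly almost square} (WASQ) if the sequence $(y_i)$ can be chosen weakly null;
\item \emph{almost square} (ASQ) if one sequence $(y_i)$ can be chosen for any finitely many $x\in S_X$.
\end{enumerate}
Kaasik and Veeorg \cite{KV} separated LASQ from WASQ by means of a Lipschitz-free space. Among Lipschitz-free spaces, LASQ has a metric description and coincides with the diameter $2$ properties (see \cite{HKO}). For general Banach spaces it lies between ASQ and the slice diameter $2$ property, and it is natural to ask which spaces can be renormed to have it. For ASQ these are the spaces containing $c_0$ (see \cite{ALL,BLR}). For the slice diameter $2$ property, a recent preprint announces that they are the spaces failing the Radon--Nikod\'ym property (RNP); see the account in \cite[Section~1]{Ham}. For LASQ one has
\begin{equation}\label{chain}
\text{LASQ renorming}\ \Rightarrow\ \text{no AKMP}\ \Rightarrow\ \text{a bounded $\delta$-tree}\ \Rightarrow\ \text{no RNP}.
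\end{equation}
The first implication holds because the unit ball of a LASQ space has no $\frac12$-strong extreme point. The second is due to Kunen and Rosenthal \cite{KR} (see also \cite[Section~4]{PR}). The third is classical, and Bourgain and Rosenthal \cite{BR} showed that it cannot be reversed. This leaves bounded trees as the natural candidate for a characterization. To our knowledge, even the converse of the second implication has been undecided since the AKMP was introduced in 1982.

In Section 2, we show that this converse is false. For every $\delta<1$ we construct a space with separable dual that has the AKMP and whose unit ball contains a $\delta$-tree. Thus a space may contain a bounded set in which every point is the midpoint of two uniformly distant points, and yet contain no bounded \emph{convex} set of this kind.

In Section 3, we prove that a stronger kind of tree is sufficient: every space failing the complete continuity property has a LASQ renorming. Consequently, the four conditions in \eqref{chain} are equivalent for Lipschitz-free spaces. We do not obtain a full description of the spaces with a LASQ renorming, and leave this as a problem.

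In Section 4, we give two spaces with the AKMP whose direct sum fails it, and can even be renormed to be as nearly LASQ as we wish.

\subsection*{Notations}
We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. A \emph{measure} is a finite signed Borel measure, $|\mu|$ is its variation, and $\|\mu\|_1$ is its total variation norm. Probability and expectation are denoted by $\PP$ and $\E$. A random variable is \emph{simple} if it takes finitely many values.

\section{Banach space with a bounded tree and with the AKMP}
Our space is built from measures on a product of finite sets. The coordinates are grouped into blocks. The first coordinate of a block, its \emph{key}, decides at which other coordinates of the block the norm notices the splitting of a measure. The tree reveals each key last, so each of its steps is noticed for most keys. Convexity, on the other hand, lets us pass to points at which the keys are already decided, and then many splittings go unnoticed.

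Fix a power of two $q\ge2$. Put $L_0=1$ and choose recursively sets $\Omega_n=\{0,1\}^{a_n}$ with
\begin{equation}\label{growth}
|\Omega_n|\ge(qL_{n-1})^n,
\end{equation}
where
\[T_n=\Omega_1\times\dots\times\Omega_n,\qquad d_n=|T_1|+\dots+|T_n|,\qquad L_n=L_{n-1}(2nd_n)^{d_n}.\]
The elements of $T_n$ are the \emph{nodes of level $n$}. Let $T_0=\{\emptyset\}$ and order $T=\bigcup_{n\ge1}T_n$ by extension. An \emph{antichain} is a finite set of pairwise incomparable nodes. Let $\Omega=\prod_n\Omega_n$, with the uniform product measure $\lambda$. We write $[v]\subseteq\Omega$ for the cylinder of a node $v$, and $[A]=\bigcup_{v\in A}[v]$.

A measure $\mu$ on $\Omega$ is identified with the function $v\mapsto\mu[v]$ on $T$. For $z\colon T\to\mathbb R$ and an antichain $A$, put
\[s_A(z)=\sum_{v\in A}|z(v)|.\]
Let $P_nz$ agree with $z$ on the levels up to $n$ and vanish elsewhere, and let $Q_nz=z-P_nz$.

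Define $k_1=1$ and
\[m_b=|\Omega_{k_b}|,\qquad k_{b+1}=k_b+1+\binom{m_b}{m_b/q},\qquad W_b=\{n\colon k_b<n<k_{b+1}\}.\]
Let $(S_n)_{n\in W_b}$ be any enumeration of the subsets of $\Omega_{k_b}$ of size $m_b/q$. To each $v\in T_{n-1}$ we attach a set $O(v)\subseteq T_n$. If $n=k_b$, then $O(v)$ is the set of children of $v$. If $n\in W_b$, then $O(v)$ is the set of all children of the nodes in
\[H(v)=\{u\in T_{n-1}\colon u_{k_b}\notin S_n\text{ and }u_i=v_i\text{ for all }i\ne k_b\}.\]
In both cases $[O(v)]$ lies in a single cylinder of level $k_b-1$.

We also need a variant of the iterated Schreier families of \cite{AA}. Let $\C_0$ consist of the subsets of $T$ with at most one element. Let $\C_{j+1}$ consist of the sets which, for some $n\ge0$, lie in the levels greater than $n$ and are unions of at most $L_n$ members of $\C_j$. These families increase with $j$ and are closed under taking subsets. By induction on $j$,
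\begin{equation}\label{count}
|A\cap T_l|\le L_{l-1}^j\quad\text{for all }A\in\C_j\text{ and }l\ge1.
\end{equation}

For $z\colon T\to\mathbb R$, define
\[\|z\|=\max\Big\{\sup_v s_{O(v)}(z),\ \sup\{2^{-j}s_A(z)\colon j\ge0,\ A\in\C_j\text{ an antichain}\}\Big\}.\]
Then $\|z\|\ge\sup_v|z(v)|$, and $\|\mu\|\le\|\mu\|_1$ for every measure $\mu$. Let $E$ be the closure of the finitely supported functions in the Banach space $\{z\colon\|z\|<\infty\}$. Note that $\|Q_nz\|\to0$ for $z\in E$. Let $V$ be the space of measures having a locally constant density with respect to $\lambda$.

\begin{lem}\label{lemE}
The space $E$ contains $V$ and has separable dual.
\end{lem}

\begin{proof}
For the inclusion it is enough to show that $\|Q_n\lambda\|\to0$. We have $\lambda[O(v)]\to0$ as the level of $v$ tends to infinity. Let $A\in\C_j$ be an antichain. If $j>n$, then $2^{-j}s_A(Q_n\lambda)\le2^{-n}$. If $j\le n$, then \eqref{growth} and \eqref{count} give
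\[s_A(Q_n\lambda)\le\sum_{l>n}\frac{L_{l-1}^j}{|\Omega_l|}\le2^{-n}.\]

Each $\C_j$ is compact in $\{0,1\}^T$. Indeed, a sequence in $\C_{j+1}$ has a subsequence along which the number $n$ from the definition either tends to infinity or is constant. In the first case the sets converge to $\emptyset$, and in the second we use the compactness of $\C_j$.

Consider the functionals $z\mapsto t\sum_{u\in A}\epsilon_uz(u)$ with $\epsilon_u\in\{-1,0,1\}$, where either $t=1$ and $A=O(v)$, or $t=2^{-j}$ and $A\in\C_j$ is an antichain. By the preceding paragraph they form a countable weak$^*$ compact set $\mathcal N\subseteq B_{E^*}$. Since $E$ embeds isometrically into $C(\mathcal N)$, its dual is separable.
\end{proof}

We now apply the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. For $z\in E$ and $k\ge1$, let
\[\|z\|_{(k)}=\inf_{\mu\in V}\big(2^{-k}\|\mu\|_1+2^k\|z-\mu\|\big),\qquad \|z\|_X=\Big(3\sum_{k\ge1}\|z\|_{(k)}^2\Big)^{1/2},\]
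and let $X=\{z\in E\colon\|z\|_X<\infty\}$. In the rest of this section, $\|\cdot\|$ without a subscript keeps its meaning from above. We have $2^{-k}\|z\|\le\|z\|_{(k)}\le2^k\|z\|$. Moreover, $\|z\|\le\|z\|_X$ for $z\in X$, and $\|\mu\|_X\le\|\mu\|_1$ for $\mu\in V$.

Every $z\in B_X$ satisfies $\|z\|_{(k)}<1$ for all $k$. Hence, for each $\eta>0$, there is $C(\eta)>0$ such that every $z\in B_X$ admits a measure $\mu$ with
\begin{equation}\label{approx}
\|z-\mu\|\le\eta\quad\text{and}\quad\|\mu\|_1\le C(\eta).
\end{equation}
The same is true for every pointwise limit $z$ of elements of $B_X$, as one sees by taking a weak$^*$ cluster point of the corresponding measures.

\begin{lem}\label{lemtree}
The space $X$ is a Banach space with separable dual, and $B_X$ contains a $(1-1/q)$-tree.
\end{lem}

\begin{proof}
Up to a constant factor, $X$ is the diagonal of the $\ell_2$-sum of the spaces $(E,\|\cdot\|_{(k)})$. The diagonal is closed, and the sum has separable dual by Lemma \ref{lemE}.

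List the binary digits of $\omega\in\Omega$ block by block. In the block $\{k_b\}\cup W_b$, list first the digits of $\omega_n$ for $n\in W_b$, in increasing order of $n$, and then the digits of $\omega_{k_b}$. For a binary string $s$, let $\mu_s\in V$ be $\lambda$ conditioned on the event that the list begins with $s$. Then $\mu_s\in B_X$ and $\mu_s=\frac12(\mu_{s0}+\mu_{s1})$.

Suppose that the digit following $s$ belongs to $\omega_n$. The measure $y=\mu_{s0}-\mu_s$ has density $\pm1$ with respect to $\mu_s$, with the sign determined by this digit. Choose $v\in T_{n-1}$ with $\mu_s[v]>0$. Then
\[\|y\|_X\ge s_{O(v)}(y)=\mu_s[O(v)].\]
If $n=k_b$, then $s$ determines all coordinates before $n$, so $\mu_s[O(v)]=1$. If $n\in W_b$, then $s$ determines all of them except $\omega_{k_b}$, which is uniformly distributed. So $\mu_s[O(v)]=1-1/q$.
\end{proof}

The proof of the AKMP rests on three further lemmas. Call an antichain $A$ a \emph{$\kappa$-antichain} if $s_A(z)\le\kappa\|z\|$ for all $z$. For $n\in W_b$ and $v\in T_{n-1}$, the set $H(v)$ is a $2$-antichain. Indeed, if $n-1=k_b$, it is contained in $O(u)$, where $u$ is the parent of $v$. Otherwise it has at most $m_b\le L_{n-2}$ elements, so it belongs to $\C_1$. Therefore the seminorms
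\[h_n(z)=\max_{v\in T_{n-1}}s_{H(v)}(z),\qquad n\in\textstyle\bigcup_bW_b,\]
satisfy
\begin{equation}\label{hn}
h_n(z)\le2\|P_{n-1}z\|.
\end{equation}

\begin{lem}\label{lemkeys}
Let $\delta>0$ and $N\in\mathbb N$. If $\|z-\mu\|\le\delta$ for a measure $\mu$ with $\|\mu\|_1\le N\delta$, then
\[\liminf_{b\to\infty}\frac{|\{n\in W_b\colon h_n(z)<3\delta\}|}{|W_b|}\ge q^{-N}.\]
\end{lem}

\begin{proof}
The set $F=\{\omega\colon|\mu|(\{\omega\})\ge\delta\}$ has at most $N$ elements. By compactness of $\Omega$, we have $|\mu|([u]\setminus F)<\delta$ for all nodes $u$ of sufficiently high level. Let $b$ be so large that this holds at level $k_b-1$.

Suppose that $n\in W_b$ and $S_n\supseteq\{\omega_{k_b}\colon\omega\in F\}$. For every $v\in T_{n-1}$, the set $[H(v)]$ misses $F$ and lies in one cylinder of level $k_b-1$. Hence $h_n(\mu)<\delta$, and $h_n(z)<3\delta$ by \eqref{hn}. For large $b$, the proportion of such $n$ in $W_b$ is at least
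\[\prod_{i=0}^{N-1}\frac{m_b/q-i}{m_b-i},\]
which tends to $q^{-N}$.
\end{proof}

The next lemma finds a point whose convex decompositions behave like those of a positive measure.

\begin{lem}\label{lempos}
Let $U\subseteq B_X$ be nonempty and convex, let $f\in X^*$, and let $\alpha,\eta>0$. There are $z_0\in U$ and $n_0\in\mathbb N$ with the following property. Let $Z$ and $Y$ be simple random variables with $Z\pm Y\in U$ and $\E Z=z_0$. Then
\begin{equation}\label{slice}
\PP\big(f(Z)\le\sup f(U)-\alpha\big)\le\eta.
\end{equation}
Moreover, there are a positive measure $\sigma$ and a number $D\ge0$, both functions of $(Z,Y)$, such that $\E D\le\eta$ and
\begin{gather}
s_A(Y)-\kappa\eta\le\sigma[A]\le s_A(Z)+\kappa\eta+D,\label{pointwise}\\
\E\sigma[A]\le s_A(z_0)+(\kappa+1)\eta\label{mean}
\end{gather}
for every $\kappa$-antichain $A$ whose nodes have level at least $n_0$.
\end{lem}

\begin{proof}
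Let $C=C(\eta)$ and, for $z\in U$, let
\[\psi(z)=\min\{\|\mu\|_1\colon\mu\text{ is a measure and }\|z-\mu\|\le\eta\}.\]
The minimum exists by weak$^*$ compactness. The function $\psi$ is convex and $0\le\psi\le C$. Put $\beta=\alpha\eta/(C+\eta)$ and choose $z_0\in U$ with
\[(f+\beta\psi)(z_0)>\sup_U(f+\beta\psi)-\beta\eta/2.\]
Then $\E f(Z)=f(z_0)\ge\sup f(U)-\alpha\eta$, and Markov's inequality gives \eqref{slice}. Since $f$ is linear, we also get
\begin{equation}\label{gap}
\tfrac12\E\big(\psi(Z+Y)+\psi(Z-Y)\big)\le\psi(z_0)+\eta/2.
\end{equation}

The set $\mathcal M=\{\nu\colon\|\nu\|_1\le C,\ \|z_0-\nu\|\le\eta\}$ is weak$^*$ compact. On it, the weak$^*$ continuous functions $s_{T_n}(\nu)$ increase to $\|\nu\|_1\ge\psi(z_0)$. So we can fix $n_0$ such that
\begin{equation}\label{early}
s_{T_{n_0}}(\nu)>\psi(z_0)-\eta/2\quad\text{for all }\nu\in\mathcal M.
\end{equation}

Let $\mu^\pm$ be measures attaining $\psi(Z\pm Y)$, and set
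\[\mu=\tfrac12(\mu^++\mu^-),\qquad\sigma=\tfrac12(|\mu^+|+|\mu^-|),\qquad D=\sigma(\Omega)-s_{T_{n_0}}(\mu).\]
The estimate $\|Y-\frac12(\mu^+-\mu^-)\|\le\eta$ gives the first inequality in \eqref{pointwise}. Also $\|Z-\mu\|\le\eta$, so $\E\mu\in\mathcal M$. By \eqref{gap} and \eqref{early},
\[\E D\le\E\sigma(\Omega)-s_{T_{n_0}}(\E\mu)\le\eta.\]

Finally, for any measures $\nu$ and $\tau$ with $|\nu|\le\tau$ we have
\[\tau[A]-s_A(\nu)\le\tau(\Omega)-s_{T_{n_0}}(\nu).\]
To see this, extend $A$ to an antichain $A'$ with $[A']=\Omega$ and all levels at least $n_0$. The left side can only increase, and $s_{A'}(\nu)\ge s_{T_{n_0}}(\nu)$. Applying this to the pairs $(\mu,\sigma)$ and $(\E\mu,\E\sigma)$ gives the two remaining inequalities.
\end{proof}

Convexity also lets us settle the first $n$ levels with a controlled number of pieces. This is where the numbers $L_n$ come from.

\begin{lem}\label{lemmart}
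Let $U\subseteq B_X$ be convex and let $z_0\in U$. There is a $U$-valued martingale $(Z_n,\Sigma_n)_{n\ge0}$ with $Z_0=z_0$ such that each $\Sigma_n$ is a finite algebra with at most $L_n$ atoms, and
\[\E\|P_n(Z-Z_n)\|\le2/n\]
whenever $n\ge1$ and $Z$ is a simple $U$-valued random variable, possibly on an extension of the probability space, with $\E(Z\mid\Sigma_n)=Z_n$.
\end{lem}

\begin{proof}
Let $\Sigma_0$ be trivial, and suppose that $Z_{n-1}$ and $\Sigma_{n-1}$ are defined. Put $\theta=1/(n^2d_n)$ and $\Phi(z)=\sum_v(P_nz)(v)^2$. For $z\in U$, let $\widehat\Phi(z)\le d_n$ be the supremum of $\E\Phi(Z')$ over all simple $U$-valued $Z'$ with mean $z$. Choose such a $Z'$ with $\E\Phi(Z')>\widehat\Phi(z)-\theta$.

Partition $[-1,1]^{d_n}$ into $(2nd_n)^{d_n}$ cubes of side $1/(nd_n)$. Each has squared Euclidean diameter $\theta$. Let $Z''$ be the conditional expectation of $Z'$ given the cube containing $P_nZ'$. It has mean $z$ and at most $(2nd_n)^{d_n}$ values, which lie in $U$ by convexity. Moreover, $\E\Phi(Z'')>\widehat\Phi(z)-2\theta$.

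Split each atom of $\Sigma_{n-1}$ on which $Z_{n-1}=z$ according to the distribution of $Z''$. This defines $Z_n$ and $\Sigma_n$. For $Z$ as in the statement,
\[\E\Phi(Z-Z_n)=\E\Phi(Z)-\E\Phi(Z_n)\le\E\widehat\Phi(Z_{n-1})-\E\Phi(Z_n)\le2\theta.\]
It remains to note that $\|P_nz\|^2\le d_n\Phi(z)$ for all $z$.
\end{proof}

\begin{prop}\label{core}
Let $U\subseteq B_X$ be nonempty and convex, let $f\in X^*$, and let $\alpha,\delta>0$. There is $z\in U$ with $f(z)>\sup f(U)-\alpha$ such that $\|y\|<10\delta$ whenever $z\pm y\in U$.
\end{prop}

\begin{proof}
Suppose not. Choose $N,j\in\mathbb N$ with $C(\delta)\le N\delta\le2^j\delta$, and then $\eta>0$ with
\begin{equation}\label{eta}
\eta+(1+2^{j+2})\eta/\delta<q^{-N}.
\end{equation}
In particular, $2^j\eta\le\delta$ and $3\eta\le\delta$. Take $z_0$ and $n_0$ from Lemma \ref{lempos}, and the martingale $(Z_n)$ from Lemma \ref{lemmart}. Almost surely, $Z_n$ converges pointwise on $T$ to a function $Z_\infty$. By bounded convergence,
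\begin{equation}\label{limit}
\E\|P_n(Z_\infty-Z_n)\|\le2/n.
\end{equation}
By \eqref{approx} and the sentence following it, Lemma \ref{lemkeys} applies to $Z_\infty$. Fatou's lemma gives
\begin{equation}\label{lower}
\liminf_{b\to\infty}\frac1{|W_b|}\sum_{n\in W_b}\PP\big(h_n(Z_\infty)<3\delta\big)\ge q^{-N}.
\end{equation}
We will contradict this estimate.

Fix $n\ge n_0$ with $n+1\in W_b$ for some $b$. By our assumption, there is a $\Sigma_n$-measurable $Y$ with $Z_n\pm Y\in U$ such that $\|Y\|\ge10\delta$ wherever $f(Z_n)>\sup f(U)-\alpha$. Let $\sigma$ and $D$ be given by Lemma \ref{lempos} for $(Z_n,Y)$. Lemma \ref{lemmart}, applied to $Z_n\pm Y$ with an independent random sign, gives $\E\|P_nY\|\le2/n$. Let $G$ be the event that
\[\|Y\|\ge10\delta,\qquad\|P_nY\|<\delta,\qquad D<\delta,\qquad\|P_n(Z_\infty-Z_n)\|<\delta.\]
By \eqref{slice}, \eqref{limit} and Markov's inequality,
\begin{equation}\label{good}
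1-\PP(G)\le\eta+\frac\eta\delta+\frac4{n\delta}.
\end{equation}
On $G$ we have $\|Q_nY\|>9\delta$, so at least one of the following holds:
\begin{enumerate}
\item[(a)] $s_{O(v)}(Y)>9\delta$ for some $v\in T_n$;
\item[(b)] $s_{O(v)}(Y)>9\delta$ for some $v$ of level greater than $n$;
\item[(c)] $2^{-i}s_A(Y)>9\delta$ for some $i\ge0$ and some antichain $A\in\C_i$ lying in the levels greater than $n$.
\end{enumerate}

Suppose that $G$ and (a) hold. Since $[O(v)]=[H(v)]$, the two inequalities in \eqref{pointwise} give
\[h_{n+1}(Z_n)\ge\sigma[H(v)]-2\eta-D\ge s_{O(v)}(Y)-3\eta-D>7\delta.\]
By \eqref{hn}, it follows that $h_{n+1}(Z_\infty)>5\delta$.

Let $B\in\Sigma_n$ be the event that (b) or (c) holds. We claim that on each atom of $B$ there is a set $A\in\C_j$, lying in the levels greater than $n$, with $\sigma[A]\ge\delta$.

In case (b), let $A$ be the set of restrictions to level $n+1$ of the nodes in $O(v)$. These restrictions differ at most in the coordinate $k_b$. Hence $|A|\le m_b\le L_n$ and $A\in\C_1\subseteq\C_j$. By \eqref{pointwise}, $\sigma[A]\ge\sigma[O(v)]>9\delta-\eta\ge\delta$.

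In case (c), applying \eqref{approx} to $Z_n\pm Y$ shows that $Y$ is within $\delta$ of a measure of total variation at most $C(\delta)$. Thus $9\delta<2^{-i}C(\delta)+\delta$, which forces $i<j$. So $A\in\C_j$, and \eqref{pointwise} gives $\sigma[A]>9\delta-2^j\eta\ge\delta$. The claim is proved.

Since $\Sigma_n$ has at most $L_n$ atoms, the union of the sets from the claim belongs to $\C_{j+1}$. Its minimal nodes form a nonrandom antichain $A^*\in\C_{j+1}$, lying in the levels greater than $n$, such that $\sigma[A^*]\ge\delta$ on $B$. By \eqref{mean},
\[\delta\,\PP(B)\le\E\sigma[A^*]\le2^{j+1}\|Q_nz_0\|+2^{j+2}\eta.\]
On $G\setminus B$ case (a) holds. Together with \eqref{good}, this yields
\[\PP\big(h_{n+1}(Z_\infty)<3\delta\big)\le\eta+\frac{(1+2^{j+2})\eta}\delta+\frac4{n\delta}+\frac{2^{j+1}\|Q_nz_0\|}\delta.\]
The last two terms tend to $0$ as $n\to\infty$. In view of \eqref{eta}, this contradicts \eqref{lower}.
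\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
The space $X$ has separable dual and its unit ball contains a $(1-1/q)$-tree. Every nonempty bounded convex subset of $X$ has an $\varepsilon$-strong extreme point for every $\varepsilon>0$. In particular, $X$ has the AKMP and admits no equivalent LASQ norm.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lemtree}. Let $K\subseteq X$ be nonempty, bounded and convex. By scaling, we may assume that $K\subseteq\frac12B_X$. Let $\varepsilon>0$, put $\alpha=\varepsilon^2/8$, and set
\[U=K+\{u\colon\|u\|_X<\tfrac12\},\qquad a=\sup_{z\in U}\|z\|_X\le1.\]
For $l\in\mathbb N$ consider the seminorms
\[p_l(z)=\Big(3\sum_{k\le l}\|z\|_{(k)}^2\Big)^{1/2},\qquad t_l(z)=\Big(3\sum_{k>l}\|z\|_{(k)}^2\Big)^{1/2}.\]
Choose $z_1\in U$ and $l$ with $p_l(z_1)>a-\alpha$. By the Hahn--Banach theorem there is $f\in X^*$ with $f\le p_l$ and $f(z_1)=p_l(z_1)$. Since $p_l\le2^{l+1}\|\cdot\|$, Proposition \ref{core} provides $z\in U$ with $f(z)>\sup f(U)-\alpha$ such that $p_l(y)^2\le\alpha$ whenever $z\pm y\in U$.

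For such $y$ we also have
\[p_l(z\pm y)\ge f(z\pm y)>\sup f(U)-2\alpha>a-3\alpha.\]
Hence $t_l(z\pm y)^2\le a^2-p_l(z\pm y)^2\le6\alpha$, and so $t_l(y)^2\le6\alpha$. We conclude that $\|y\|_X^2\le7\alpha<\varepsilon^2$ whenever $z\pm y\in U$.

Write $z=x+u$ with $x\in K$ and $\|u\|_X<\frac12$. If $w\pm y\in K$ and $\|x-w\|_X<\frac12-\|u\|_X$, then
\[z\pm y=(w\pm y)+(u+x-w)\in U,\]
and therefore $\|y\|_X<\varepsilon$. So $x$ is an $\varepsilon$-strong extreme point of $K$. The last assertion follows from \eqref{chain}.
\end{proof}

\section{Banach space with a bounded Rademacher tree}
A Banach space has the \emph{complete continuity property} (CCP) if every operator from $L_1[0,1]$ into it maps weakly null sequences to norm null sequences. By Girardi \cite{Gir}, the CCP fails exactly when the space contains a bounded \emph{Rademacher tree}, that is, a bounded family with $x_s=\frac12(x_{s0}+x_{s1})$ and
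\[\inf_n\Big\|2^{-n}\sum_{|s|=n}(x_{s0}-x_s)\Big\|>0.\]
In contrast with Theorem \ref{main}, such trees always give a LASQ renorming. We use the following theorem of Girardi and Johnson, in which $(r_n)$ denotes the Rademacher functions.

\begin{lem}[{\cite[Corollary~4]{GJ}}]\label{lemGJ}
The operator $g\mapsto(\int gr_n)_n$ from $L_1[0,1]$ to $\ell_\infty$ factors through every operator on $L_1[0,1]$ that is not completely continuous.
\end{lem}

The use of an ultrafilter in the next proof follows the ASQ renorming of $\ell_\infty$ in \cite{BLR}.

\begin{prop}\label{ccp}
Every Banach space $Y$ failing the CCP has an equivalent LASQ norm. If $Y$ does not contain $\ell_1$, this norm is WASQ.
\end{prop}

\begin{proof}
By Lemma \ref{lemGJ}, there are operators $R\colon L_1[0,1]\to Y$ and $B\colon Y\to\ell_\infty$ with $BRg=(\int gr_n)_n$. Subtract from every coordinate of $Bx$ the limit of $Bx$ along a fixed free ultrafilter. This does not change $BR$, which takes values in $c_0$. So we may assume that $0$ is a cluster point of every sequence $Bx$. Let $p$ be the Minkowski functional of $R(B_{L_1})+B_Y$, and define an equivalent norm by
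\[\tn x=\max\{p(x),\|Bx\|_\infty\}.\]

Let $\tn x<1$, and write $x=Rg+u$ with $g\in B_{L_1}$ and $u\in B_Y$. Put $h=|g|+1-\|g\|_1$ and $y_n=R(hr_n)$. The sequence $(y_n)$ is weakly null. Since $|g\pm hr_n|=h\pm gr_n$, we have $\|g\pm hr_n\|_1\to1$, and so $\limsup_np(x\pm y_n)\le1$.

The $n$th coordinate of $By_n$ equals $1$, and hence $\tn{y_n}=1$. Approximating $h$ by dyadic step functions shows that $\sup_{m\ne n}|\int hr_nr_m|\to0$. Along a subsequence on which $(Bx)_n\to0$, we therefore get $\limsup\tn{x\pm y_n}\le1$.

Now let $\tn x=1$ and $i\ge2$. Applying the above to $(1-1/i)x$ gives a weakly null sequence $(y_{i,n})_n$ with
\[\tn{y_{i,n}}=1\quad\text{and}\quad\tn{x\pm y_{i,n}}\le1+2/i.\]
Since $\tn{x+y}+\tn{x-y}\ge2$ for every $y$, the norm is LASQ.

Suppose that $Y$ does not contain $\ell_1$. By Rosenthal \cite{Ros}, every bounded subset of a separable space not containing $\ell_1$ is weakly sequentially dense in its weak closure. The weak closure of the countable set $\{y_{i,n}+x/i\}$ contains $0$, so some sequence $(y_{i_k,n_k}+x/i_k)_k$ is weakly null. For fixed $i$, the weak closure of $\{y_{i,n}+x/i\colon n\in\mathbb N\}$ misses $0$. Hence $i_k\to\infty$, and $(y_{i_k,n_k})_k$ is the sequence required for WASQ.
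\end{proof}

\begin{rem}
By \cite[Theorem~C]{AGPP}, a Lipschitz-free space failing the RNP contains an isomorphic copy of $L_1[0,1]$, so it fails the CCP. By Proposition \ref{ccp}, the four conditions in \eqref{chain} are equivalent for Lipschitz-free spaces. In particular, the example of Section 2 could not have been found in that class.
\end{rem}

\begin{prob}
Does every Banach space failing the AKMP have an equivalent LASQ norm?
\end{prob}

\section{Direct sums do not preserve the AKMP}
If a direct sum contains $c_0$ or fails the RNP, then so does one of its summands. The failure of the AKMP behaves differently.

Let $X$ be the space of Section 2 for $q=2$. Let $X'$ be obtained by replacing each $S_n$, $n\in W_b$, with $\Omega_{k_b}\setminus S_n$. This is another enumeration of the same sets, so both spaces have the AKMP by Theorem \ref{main}.

\begin{thm}
For every $r\in(0,1)$, the space $X\oplus X'$ has an equivalent norm such that each $x$ with $\tn x<1$ admits $y$ with $\tn{x\pm y}\le1$ and $\tn y\ge r$. In particular, $X\oplus X'$ fails the AKMP.
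\end{thm}

\begin{proof}
Define $J\colon V\to X\oplus_\infty X'$ by $J\mu=(\mu,\mu)$. A set $A$ of nodes with a common parent $v$ is contained in $O(v)$ for at least one of the two enumerations. Hence $\mu\mapsto\mu[A]$ has the form $\varphi\circ J$ for a functional $\varphi$ of norm at most $1$.

Choose $t\in(0,1)$ with $2(1-t)/(2+t)\ge r$, and put $\theta=t^2/2$ and $M=2^{1+4/\theta}$. Let $\tn\cdot$ be the Minkowski functional of
\[G=\{J(\mu_1-\mu_2)+u\colon\mu_1,\mu_2\in V\text{ probability measures},\ \|u\|_{X\oplus_\infty X'}\le t/M\}.\]
This is an equivalent norm. Fix $x=J(\mu_1-\mu_2)+u\in G$ and put $\nu=\mu_1+\mu_2$.

We choose sets of nodes $A_1,A_2,\dots$ recursively. Let $\nu_i$ be the restriction of $\nu$ to the complement of $\bigcup_{j<i}[A_j]$, and stop if $\nu_i(\Omega)\le\theta$. Otherwise take $v\in T\cup T_0$ of maximal level with $\nu_i[v]>\theta$. Its children have $\nu_i$-measure at most $\theta$. So some set $A_i$ of children of $v$, each of positive $\nu_i$-measure, satisfies $\theta/2<\nu_i[A_i]\le\theta$. The process stops after $m\le4/\theta$ steps. Put $A_{m+1}=T_1$. The clopen sets $D_i=[A_i]\setminus\bigcup_{j<i}[A_j]$, $i\le m+1$, partition $\Omega$ and satisfy $\nu(D_i)\le\theta$.

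For $j<i$, the set $[A_j]$ is either contained in $[A_i]$ or disjoint from it. This is clear for $i=m+1$. For $i\le m$, it holds because the nodes of $A_j$ have a common parent and no node of $A_i$ equals or extends one of them. Thus
\[\mathbf 1_{D_i}=\mathbf 1_{[A_i]}-\sum_{j<i,\ [A_j]\subseteq[A_i]}\mathbf 1_{D_j}.\]
By induction, $\mu\mapsto\mu(D_i)$ has the form $\varphi_i\circ J$ with $\|\varphi_i\|\le2^{i-1}$.

Let $h=\sum_i\epsilon_i\mathbf 1_{D_i}$ with $\epsilon_i=\pm1$, and let $c_k=\int h\,d\mu_k$ for $k=1,2$. The average of $c_1^2+c_2^2$ over all choices of signs is
\[\sum_i\big(\mu_1(D_i)^2+\mu_2(D_i)^2\big)\le2\theta=t^2.\]
Fix signs with $|c_1|,|c_2|\le t$, and let $\varphi=\sum_i\epsilon_i\varphi_i$. Then $\|\varphi\|\le M$, and so $\sup\varphi(G)\le2+t$.

Put $y_k=(1+t)^{-1}(h-c_k)\mu_k$ and $y=J(y_1+y_2)$. The measures $\mu_k\pm y_k$ are probability measures in $V$, so $x\pm y\in G$. Moreover,
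\[\varphi(y)=\frac{2-c_1^2-c_2^2}{1+t}\ge2(1-t),\]
and hence $\tn y\ge r$. Since $G$ contains the open unit ball, the first assertion follows. It shows that the closed unit ball has no $r$-strong extreme point.
\end{proof}

\end{document}
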